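# Which functions preserve semimartingales?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a function $f(t,x)$, convex in $x$ and decreasing in $t$, and a continuous square-integrable martingale $X$ such that $f(t,X_t)$ is not a semimartingale. This answers a question of Lowther. We then characterize, in every dimension, the functions that do preserve semimartingales: they are the differences of two functions that are convex in space and nondecreasing and right-continuous in time. Finally, we show that martingales cannot be replaced by delta-convex curves in this characterization, which answers the finite-dimensional case of a question of Veselý and Zajíček.

## 1. Introduction

Say that $f:[0,\infty)\times\mathbb R^d\to\mathbb R$ *preserves semimartingales* if $f(t,X_t)$ is a semimartingale for every $\mathbb R^d$-valued semimartingale $X$, on every filtered probability space. Filtrations satisfy the usual conditions, and semimartingales are càdlàg. A function is *DC* (delta-convex) if it is a difference of two convex functions. A curve is DC if its coordinates are.

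### Previous results

Convex functions of $x$ preserve semimartingales (Meyer [M]; see also [CP]). Çinlar, Jacod, Protter and Sharpe [CJPS] described the semimartingale functions of a fixed Markov process. Applied to Brownian motion, their result shows that a time-independent function on $\mathbb R$ preserves semimartingales only if it is DC. For $d\ge2$, testing with Brownian motion does not force this.

For time-dependent functions, Žitković [Z] and Ruf and Xie [RX] gave sufficient conditions that combine convexity in space with Lipschitz continuity in time. Lowther [L2] observed that functions convex in $x$ and right-continuous and *increasing* in $t$ preserve real semimartingales. I know of no earlier necessary and sufficient condition for $d\ge2$, or for time-dependent functions.

Prices of convex claims in martingale diffusion models are convex in $x$ and *decreasing* in $t$. Lowther [L1] proved that such a function of a semimartingale is a Dirichlet process, and posed the following problem [L2].

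> If $f(t,x)$ is convex in $x$, and right-continuous and decreasing in $t$, does it preserve semimartingales?

He showed that this is equivalent to a real-variable question. Is every function on $[0,1]^2$ that is convex and Lipschitz in $x$ and decreasing in $t$ a difference of two functions convex in $x$ and increasing in $t$? In [L3] he proposed a possible counterexample, with numerical evidence but no proof.

Veselý and Zajíček [VZ1] asked in 1989 whether a function that is DC along every DC curve must be locally DC. Kalton, Konyagin and Veselý [KKV] gave an infinite-dimensional counterexample. The paper [VZ2] gives a planar counterexample for the smaller class of convex curves, and leaves the question open in $\mathbb R^d$, $d\ge 2$.

### New results

**Theorem 1.** There are a continuous function $f:[0,\infty)\times\mathbb R\to\mathbb R$ and a continuous $L^2$-bounded martingale $X$ such that:

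1. $f$ is convex and $C^1$ in $x$, strictly decreasing in $t$, and smooth for $t\neq1$.
2. For every $\gamma<1$, $f$ is $\gamma$-Hölder in $t$ and $f_x$ is $\gamma$-Hölder in $x$, uniformly on compact sets.
3. $dX_t=\sigma(t,X_t)\,dW_t$ on $[0,1)$, with $\sigma$ smooth and positive.
4. $f(t,X_t)$ is not a semimartingale on $[0,1]$.

Call a real-valued function *convex-increasing* if it is convex in $x$ and nondecreasing in $t$.

**Theorem 2.** For any $d\geq1$ and any function $f:[0,\infty)\times\mathbb R^d\to\mathbb R$, the following are equivalent.

- (a) $f$ preserves semimartingales.
- (b) $f(t,X_t)$ is a semimartingale for every bounded continuous martingale $X$.
- (c) $f=g-h$, where $g$ and $h$ are convex-increasing and right-continuous in $t$.

In particular, a function $F:\mathbb R^d\to\mathbb R$ preserves semimartingales if and only if it is DC.

**Theorem 3.** For each $d\ge2$ there is a Lipschitz function $F:\mathbb R^d\to\mathbb R$ such that $F\circ\gamma$ is DC for every DC curve $\gamma$ on an open interval, but $F$ is not DC on any neighbourhood of $0$.

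### Method

Our approach resembles the reduction of Herrmann and Stebegg [HS]. They replace an optimization over martingales by an auxiliary problem over laws in convex order, described by their potential functions, and realize those laws by a martingale afterwards. Their dual variables are sums of a concave and a convex function, whose derivatives give a pathwise hedge.

We study the total variation of the drift of $f(t,X_t)$. For Theorem 1 we show that an auxiliary problem for potential functions is unbounded. For Theorem 2 a dual optimizer supplies the decomposition, and a pathwise hedge gives the converse. Lowther [L1, L2] also encodes marginals by convex functions. Other borrowed ideas are credited where they occur.

## 2. A periodic pair of convex functions

As motivation, let $dX=\sigma\,dW$ and $u(t,x)=\frac12E|X_t-x|$. Formally, $u_{xx}$ is the density of $X_t$ and $u_t=\frac12\sigma^2u_{xx}$. The expected variation of the drift of $v(t,X_t)$ is then
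$$\iint|u_{xx}v_t+u_tv_{xx}|\,dx\,dt .$$
The martingale enters only through the convex-order constraints $u_{xx}\geq0$ and $u_t\ge0$. We show that the periodic version of this quantity is unbounded.

*Periodic* means $2\pi$-periodic in both variables, and $\langle\cdot\rangle$ is the mean over a period cell.

**Proposition 4.** For every $K$ there are smooth functions $u,v$ on $\mathbb R^2$ such that $u-(x^2/2+t)$ and $v-(x^2/2-t)$ are periodic, the four functions
$$a=u_{xx},\qquad \alpha=u_t,\qquad b=v_{xx},\qquad \beta=-v_t$$
are strictly positive, and $\langle|a\beta-b\alpha|\rangle\ge K$.

*Proof. Step 1: a martingale in the quadrant.* For $A,B>0$ put
$$\rho(A+iB)=\frac{AB}{A+B}<\min(A,B).$$
For $\omega_1,\omega_2,\dots$ on the unit circle, define
$$\zeta_0=1+i,\qquad \zeta_j=\zeta_{j-1}+\rho(\zeta_{j-1})\,\omega_j .$$
Each $\zeta_n=A_n+iB_n$ is a smooth function of $(\omega_1,\dots,\omega_n)$, with values in a compact subset of the open first quadrant.

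Let the $\omega_j$ be independent and uniform. Since $E\omega_j=E\omega_j^2=0$, both $\zeta_n$ and $\zeta_n^2$ are martingales. In particular, $E[A_nB_n]=1$.

The positive martingales $A_n$ and $B_n$ converge almost surely. Hence $\rho(\zeta_n)=|\zeta_{n+1}-\zeta_n|\to0$, and so $A_nB_n\to0$ almost surely. If $(\zeta_n)$ were bounded in $L^2$, it would converge in $L^2$, which would give $E[A_nB_n]\to0$. Therefore $E|\zeta_n|^2\uparrow\infty$, and
$$E|\operatorname{Re}\zeta_n^2|=E|A_n^2-B_n^2|\ge E(A_n-B_n)^2=E|\zeta_n|^2-2\longrightarrow\infty .$$
Fix $n$ with $E|\operatorname{Re}\zeta_n^2|>K$.

*Step 2: Schrödinger waves.* For a large integer $N$, substitute
$$\omega_j(t,x)=\exp\big(i(N^jx+N^{2j}t)\big),\qquad 1\le j\le n.$$
These satisfy $i\partial_t\omega_j=\partial_{xx}\omega_j=-N^{2j}\omega_j$. Now $\zeta_j$ and $\rho_j:=\rho(\zeta_{j-1})$ are periodic functions of $(t,x)$. Define
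$$\Phi=u+iv=(1+i)\frac{x^2}2+(1-i)t-\sum_{j=1}^nN^{-2j}\rho_j\,\omega_j .$$
Since $\rho_j$ is a fixed smooth function of $\omega_1,\dots,\omega_{j-1}$,
$$\partial_x\rho_j=O(N^{j-1}),\qquad \partial_{xx}\rho_j=O(N^{2j-2}),\qquad \partial_t\rho_j=O(N^{2j-2}),$$
uniformly in $(t,x)$, with constants depending only on $n$. As $\zeta_n=1+i+\sum_j\rho_j\omega_j$, the product rule gives
$$a+ib=\Phi_{xx}=\zeta_n+O(1/N),\qquad \beta+i\alpha=i\Phi_t=\zeta_n+O(1/N).$$
So $a,b,\alpha,\beta$ are strictly positive for large $N$, and
$$a\beta-b\alpha=\operatorname{Re}\big[(a+ib)(\beta+i\alpha)\big]=\operatorname{Re}\zeta_n^2+O(1/N).$$

For each nonzero $m\in\mathbb Z^n$, we have $\sum_j m_jN^j\ne0$ for large $N$, and then $\langle\prod_j\omega_j^{m_j}\rangle=0$. By Stone–Weierstrass, the mean of any continuous function of $(\omega_1,\dots,\omega_n)$ converges to its expectation under independent uniform variables. Thus
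$$\langle|a\beta-b\alpha|\rangle\longrightarrow E|\operatorname{Re}\zeta_n^2|>K\qquad(N\to\infty).\qquad\square$$

Step 1 is a discrete form of Spitzer's result [S] that the exit time of planar Brownian motion from a quadrant has infinite mean. Realizing a martingale by widely separated frequencies is in the spirit of Ornstein [O] and Bourgain [B].

## 3. Proof of Theorem 1

We first realize $u$ by a martingale. The following is a standard averaging argument.

**Lemma 5.** Let $a,\alpha$ be as in Proposition 4, and let $dY_r=\sqrt{2\alpha/a}\,(r,Y_r)\,dW_r$. For every continuous periodic $q$,
$$\lim_{S\to\infty}\ \sup_{s,y}\ E\left[\Big|\frac1S\int_s^{s+S}q(r,Y_r)\,dr-\langle qa\rangle\Big|^2\ \middle|\ Y_s=y\right]=0 .$$

*Proof.* Consider $Y$ modulo $2\pi$. Its coefficient is smooth, periodic and strictly positive. Its transition density over one time period is therefore continuous and strictly positive on the circle, so Doeblin's condition holds.

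The functions $a(r,\cdot)/2\pi$ are probability densities on the circle. They solve the forward equation, because $a_r=\alpha_{yy}=((\alpha/a)\,a)_{yy}$. Hence the law of $Y_r$ is within $Ce^{-c(r-s)}$ of $a(r,y)\,dy/2\pi$ in total variation, uniformly in the starting time and position.

Put $\bar q(r)=\frac1{2\pi}\int_0^{2\pi}(qa)(r,y)\,dy$ and $\Delta_r=q(r,Y_r)-\bar q(r)$. The Markov property gives $|E[\Delta_r\Delta_{r'}]|\le C'e^{-c|r-r'|}$. Thus the time average of $\Delta$ tends to $0$ in $L^2$, uniformly. The time average of $\bar q$ tends uniformly to $\langle qa\rangle$. $\square$

**The construction.** For $n\ge1$, let $I_n=(1-2^{1-n},1-2^{-n})$. Let $P_n$ be its closed middle half, so that $|P_n|=2^{-n-1}$. Apply Proposition 4 with $K=2^{n+2}$, and mark the resulting functions with the index $n$. Put
$$p_n=v_n-(x^2/2-t),\qquad d_n=\alpha_n/a_n .$$
Choose $\chi_n\in C_c^\infty(I_n)$ with $0\le\chi_n\le1$, $\chi_n=1$ on $P_n$, and
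$$\|d_n\|_\infty\,|\operatorname{supp}\chi_n\setminus P_n|\le2^{-n}.\tag{1}$$
For numbers $\varepsilon_n\in(0,1)$ to be chosen, write $z_n=(t/\varepsilon_n^2,x/\varepsilon_n)$ and define
$$e_n=\chi_n(t)\,\varepsilon_n^2\,p_n(z_n),\qquad f=\frac{x^2}2-t+\sum_ne_n,\qquad \frac{\sigma^2}2=1+\sum_n\chi_n(t)\big(d_n(z_n)-1\big).$$

For $T<1$, the function $\sigma$ is smooth on $[0,T]\times\mathbb R$, bounded above and away from zero, and has bounded derivatives. Let $X$ solve $dX=\sigma(t,X)\,dW$ on $[0,1)$, with $X_0=0$. Write $Lf=f_t+\frac12\sigma^2f_{xx}$.

Each of the following three properties holds once $\varepsilon_n$ is small enough, whatever the other $\varepsilon_m$ are. Fix the $\varepsilon_n$ accordingly.

**(i) $f_{xx}>0$ and $f_t<0$ on $I_n\times\mathbb R$.** Indeed,
$$f_{xx}=1-\chi_n+\chi_nb_n(z_n),\qquad -f_t=1-\chi_n+\chi_n\beta_n(z_n)-\varepsilon_n^2\chi_n'\,p_n(z_n),$$
and $b_n,\beta_n$ are bounded below by positive constants.

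**(ii) The perturbation is small.** We require $|e_n|\le 2^{-n}$ and $|\partial_xe_n|\le2^{-n}$. We also require that the Hölder seminorms of exponent $1-2^{-n}$, of $e_n$ in $t$ and of $\partial_xe_n$ in $x$, be at most $2^{-n}$. This is possible because $e_n$ and $\partial_xe_n$ tend uniformly to $0$ with $\varepsilon_n$, while $\partial_te_n$ and $\partial_{xx}e_n$ stay bounded.

**(iii) The variance is small and the drift is large:**
$$E\int_{P_n}\tfrac12\sigma^2(t,X_t)\,dt\le2^{-n},\qquad P\Big(\int_{P_n}|Lf|(t,X_t)\,dt\le1\Big)\le2^{-n}.$$
To see this, note that on $P_n$ the process $Y_r=X_{\varepsilon_n^2r}/\varepsilon_n$ is the diffusion of Lemma 5, and
$$\tfrac12\sigma^2=\frac{\alpha_n}{a_n}(z_n),\qquad Lf=\frac{b_n\alpha_n-a_n\beta_n}{a_n}(z_n).$$
As $\varepsilon_n\to0$, both integrals converge in $L^2$, uniformly in the position of $X$ at the start of $P_n$. Their limits are, respectively,
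$$|P_n|\langle\alpha_n\rangle=2^{-n-1}\qquad\text{and}\qquad|P_n|\langle|a_n\beta_n-b_n\alpha_n|\rangle\ge2 .$$

**Conclusion.** Properties (i) and (ii) give assertions 1 and 2. By (1) and (iii), $E\int_0^1\frac12\sigma^2(t,X_t)\,dt\le3$. So $X$ extends to a continuous $L^2$-bounded martingale, constant after time $1$.

By (iii) and Borel–Cantelli,
$$\int_0^1|Lf|(t,X_t)\,dt=\infty\quad\text{almost surely}.\tag2$$
Suppose the continuous process $f(t,X_t)$ were a semimartingale on $[0,1]$. By Itô's formula and uniqueness of the canonical decomposition, its finite-variation part would equal $\int_0^tLf(s,X_s)\,ds$ for all $t<1$. This contradicts (2). $\square$

**Remark (hedging).** Put $\tilde\sigma^2=-2f_t/f_{xx}$, and let $d\tilde X=\tilde\sigma(t,\tilde X)\,dW$. Then $f(t,\tilde X_t)$ is a martingale on $[0,1)$. Since $f-x^2/2$ is bounded there, $\tilde X$ is bounded in $L^2$, and
$$f(t,x)=E[\tilde X_1^2/2-1\mid\tilde X_t=x].$$
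So $f$ is the price of a convex claim in a local volatility model. If the true price process is $X$, then by (2) the delta-hedging error $\frac12\int(\tilde\sigma^2-\sigma^2)f_{xx}\,dt$ of [EJS] has infinite variation.

## 4. Proof of Theorem 2

We use the Bichteler–Dellacherie theorem [P, Chapter III]. A càdlàg adapted process $Y$ is a semimartingale if and only if, for each $T$, the sums
$$\sum_kH_k(Y_{\tau_{k+1}}-Y_{\tau_k})\tag3$$
are bounded in probability. Here $0\le\tau_0\le\dots\le\tau_m\le T$ are stopping times, and $H_k$ is $\mathcal F_{\tau_k}$-measurable with $|H_k|\le1$.

The implication (a)$\Rightarrow$(b) is trivial.

### 4.1 The pathwise hedge: (c)$\Rightarrow$(a)

Let $g$ be convex-increasing and right-continuous in $t$. For $t\le T$ we have $g(0,\cdot)\le g(t,\cdot)\le g(T,\cdot)$. So $g$ is locally Lipschitz in $x$, uniformly in $t\le T$, and $Y_t=g(t,X_t)$ is càdlàg and adapted.

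In (3) we may assume $\tau_0=0$ and $\tau_m=T$. Let $p_k$ be the subgradient of least norm of $g(\tau_k,\cdot)$ at $X_{\tau_k}$. Convexity and monotonicity give
$$\Delta Y_k=p_k\cdot\Delta X_k+r_k,\qquad r_k\ge0 .$$
Consequently,
$$\Big|\sum H_k\Delta Y_k\Big|\le\Big|\sum H_kp_k\cdot\Delta X_k\Big|+|Y_T-Y_0|+\Big|\sum p_k\cdot\Delta X_k\Big| .$$
On the event $\{\sup_{t\le T}|X_t|\le R\}$, we can replace $p_k$ by $p_k1_{\{|X_{\tau_k}|\le R\}}$, which is bounded by a constant depending only on $g,R,T$. Since $X$ is a semimartingale and $R$ is arbitrary, the right side is bounded in probability. $\square$

### 4.2 The auxiliary problem and its dual

A *box* is a set $\mathcal B=I\times B$, where $I\subset[0,\infty)$ is a bounded interval and $B$ is an open ball. A function $w$ *controls* $f$ on a box if $w+f$ and $w-f$ are both convex-increasing there. Then $w$ is itself convex-increasing.

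Let $\xi_1,\xi_2,\dots$ be independent fair signs, and let $\mathcal G_k=\sigma(\xi_1,\dots,\xi_k)$. A *walk* is a finite sequence $(T_k,Z_k)_{k=0}^m$ with deterministic starting point such that
$$T_{k+1}\ge T_k,\qquad Z_{k+1}=Z_k+\xi_{k+1}y_k,$$
where $T_{k+1}$ and $y_k\in\mathbb R^d$ are $\mathcal G_k$-measurable. The walk is *strict* if always $T_{k+1}>T_k$. Put
$$Y_k=f(T_k,Z_k),\qquad D_k=E[Y_{k+1}-Y_k\mid\mathcal G_k],\qquad R=\sum_{k<m}|D_k| .$$
Let $\mathbf S(\mathcal B)$ be the supremum of $ER$ over all walks in $\mathcal B$, with $\mathbf S(\emptyset)=0$.

The next lemma is a time-dependent version of the construction of control functions in [KKV, Section 2].

**Lemma 6 (duality).** If $f$ is bounded on $\mathcal B$, then
$$\mathbf S(\mathcal B)=\inf\{\operatorname{osc}_{\mathcal B}w:\ w\text{ controls }f\text{ on }\mathcal B\},$$
and the infimum is attained when it is finite.

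*Proof.* If $w$ is a control, Jensen's inequality for $w\pm f$ gives
$$|D_k|\le E[w(T_{k+1},Z_{k+1})-w(T_k,Z_k)\mid\mathcal G_k].$$
Summing gives $ER\le\operatorname{osc}w$.

Conversely, suppose $\mathbf S(\mathcal B)<\infty$. Let $V(t,x)\in[0,\mathbf S(\mathcal B)]$ be the supremum of $ER$ over walks in $\mathcal B$ started at $(t,x)$. For $t'\ge t$ and $(t',x\pm y)\in\mathcal B$, write
$$\delta\varphi=\tfrac12\varphi(t',x+y)+\tfrac12\varphi(t',x-y)-\varphi(t,x).$$
Take one step to $(t',x\pm y)$, and continue with nearly optimal walks, padded to equal length by trivial steps. This gives $-\delta V\ge|\delta f|$.

Taking $y=0$ shows that $-V\pm f$ are nondecreasing in $t$. Taking $t'=t$ shows that they are midpoint convex in $x$. Being bounded, they are convex. So $-V$ is a control with oscillation at most $\mathbf S(\mathcal B)$. $\square$

**Lemma 7 (patching).** Let $f$ be right-continuous in $t$. Suppose every point lies in a relatively open box on which $f$ has a bounded control. Then (c) holds.

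*Proof.* Cover $[0,\infty)\times\mathbb R^d$ by relatively open boxes $\mathcal B_j=I_j\times B(x_j,r_j)$, with $r_j\le1$, so that each bounded set meets only finitely many of them. We can arrange that $f$ has a control $w_j$ on $I_j\times B(x_j,3r_j)$ with $|w_j|\le M_j$. Let
$$\ell_j(x)=M_j\big(2|x-x_j|/r_j-3\big).$$
For $t\in I_j$, put $W_j=\max(w_j,\ell_j)$ on $B(x_j,3r_j)$ and $W_j=\ell_j$ elsewhere. For $t$ to the right of $I_j$, put $W_j=\max(M_j,\ell_j)$.

We have $\ell_j\ge M_j$ outside $B(x_j,2r_j)$, and $\ell_j\le-M_j$ on $B(x_j,r_j)$. So $W_j$ is convex-increasing and equals $w_j$ on $\mathcal B_j$.

The sets $B(x_j,r_j)$ and $\{|x|\le|x_j|-2\}$ are strictly separated (or the second is empty), and $W_j$ is bounded on both, uniformly in $t$. Choose an affine function $L_j(x)$ such that $W_j+L_j\ge0$ on the first set and $W_j+L_j\le0$ on the second. Let $\tilde W_j=(W_j+L_j)^+$, extended by $0$ to times left of $I_j$. This function is convex-increasing everywhere.

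The sum $W=\sum_j\tilde W_j$ is locally finite. On $\mathcal B_j$,
$$W\pm f=(w_j\pm f)+L_j+\sum_{l\ne j}\tilde W_l$$
is convex-increasing. This property is local, so $W\pm f$ are convex-increasing everywhere. Now take
$$g=\tfrac12\big(W(t+,x)+f\big),\qquad h=\tfrac12\big(W(t+,x)-f\big).\qquad\square$$

### 4.3 From walks to a single martingale

The semimartingale property concerns probabilities, whereas $\mathbf S$ is defined by expectations. The next lemma connects the two, using the classical energy inequality.

**Lemma 8.** Suppose $|f|\le c$ on a box containing a strict walk with $ER\ge K_0>8c$. Then the box contains a strict walk for which
$$\Sigma=\sum_k\operatorname{sgn}(D_k)(Y_{k+1}-Y_k)\quad\text{satisfies}\quad P(\Sigma>K_0/2)\ge1/16 .$$

*Proof.* Among the finitely many nodes of the walk, choose one that maximizes $E[\sum_{j\ge k}|D_j|\mid\mathcal G_k]$, and restart the walk there. The new walk has $K:=ER\ge K_0$, and all these conditional expectations are at most $K$. Hence
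$$ER^2\le2E\sum_k|D_k|\sum_{j\ge k}|D_j|\le2K^2 .$$
The difference $\Sigma-R$ is a sum of martingale differences. So $E\Sigma=K$ and
$$E(\Sigma-R)^2\le E\sum_k(Y_{k+1}-Y_k)^2=E[Y_m^2-Y_0^2]-2E\sum_kY_kD_k\le c^2+2cK\le\tfrac{17}{64}K^2 .$$
Therefore $\|\Sigma\|_2\le2K$. By Cauchy–Schwarz, $K\le K/2+2K\,P(\Sigma>K/2)^{1/2}$, which proves the claim. $\square$

**Lemma 9 (embedding).** Let $J_1,J_2,\dots$ be disjoint compact intervals in $[0,\infty)$. For each $n$, let $(T^n_k,Z^n_k)_k$ be a strict walk in $J_n^\circ\times B(x_*,8^{-n})$, where $J_n^\circ$ is $J_n$ without its endpoints. These walks can be realized on one filtered space, together with a bounded continuous martingale $X$ and events $G_n$, so that:

- each $T_k^n$ is a stopping time, and $\xi^n_k$ is $\mathcal F_{T_k^n}$-measurable;
- $P(G_n)\ge1/4$, and $G_n$ is independent of the signs of the $n$th walk;
- on $G_n$, we have $X_{T^n_k}=Z^n_k$ for all $k$.

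*Proof.* A *move* during $[s,s']$ is a Brownian motion on a line segment, stopped at the endpoints, with its time axis $[0,\infty]$ compressed to $[s,s']$. It is a bounded continuous martingale. Every move below uses a fresh Brownian motion.

Fix $n$, write $J_n=[s,s']$, and drop the index $n$ from the walk. Define a martingale $M^n$, zero up to $s$ and constant after $s'$, in three stages.

1. During $[s,T_0]$, move from $0$ to either $z=Z_0-x_*$ or $-2^{-n}z/|z|$. The second outcome is a *failure*, after which $M^n$ stays constant. If $z=0$, do nothing.
2. During $[T_k,T_{k+1}]$, run a scalar move $U$ from $0$ to $\pm1$, and let $\xi_{k+1}$ be its outcome. This is done whether or not stage 1 failed. If it did not, set $M^n=Z_k-x_*+Uy_k$.
3. If stage 1 did not fail, move during $[T_m,s']$ from $z=Z_m-x_*$ to either $0$ or $2^{-n}z/|z|$. The second outcome is again a failure. If $z=0$, do nothing.

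Then $|M^n|\le2^{-n}$, and each of the two failures has probability at most $4^{-n}$.

Carry out these constructions independently for different $n$, and use the usual augmentation of the filtration generated by all the moves. Then $X=x_*+\sum_nM^n$ is a bounded continuous martingale. The first assertion follows by induction on $k$.

Let $G_n$ be the event that stage 1 succeeds for $M^n$ and that no failure occurs for any $M^l$ with $l\ne n$. This event is independent of the signs of the $n$th walk, and
$$P(G_n)\ge\tfrac34\Big(1-\sum_{l\geq1}2\cdot4^{-l}\Big)=\tfrac14 .$$
On $G_n$, every $M^l$ with $l\ne n$ vanishes on $J_n$, which gives the last assertion. $\square$

### 4.4 Proof of (b)$\Rightarrow$(c)

Testing (b) with constant martingales shows that $f$ is right-continuous in $t$.

*The function $f$ is locally bounded.* Otherwise $|f(t_n,x_n)|\to\infty$ along a bounded sequence. By right-continuity, we may take the $t_n$ positive and distinct. Passing to a subsequence, we may assume that $(t_n)$ is strictly monotone and $|x_n-x_*|<8^{-n}$ for some $x_*$.

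Apply Lemma 9 to these points, viewed as walks with no steps. With probability at least $1/4$, we have $X_{t_n}=x_n$ infinitely often. On that event $f(t,X_t)$ is unbounded on a compact interval, so it is not càdlàg. This contradicts (b).

*The value $\mathbf S$ is locally finite.* Suppose $\mathbf S=\infty$ on every relatively open box containing some point $(t_*,x_*)$. For $0<r\le1$, put
$$\mathcal B_r^-=\big((t_*-r,t_*)\cap[0,\infty)\big)\times B(x_*,r),\qquad \mathcal B^+_r=[t_*,t_*+r)\times B(x_*,r).$$
Let $c$ bound $|f|$ on $\mathcal B_1^-\cup\mathcal B_1^+$. A walk crosses from $\mathcal B_r^-$ to $\mathcal B_r^+$ in at most one step, and $T_{k+1}$ is known at step $k$. Splitting the walk at that step gives
$$\mathbf S(\mathcal B_r^-\cup\mathcal B_r^+)\le\mathbf S(\mathcal B_r^-)+2c+\mathbf S(\mathcal B_r^+).$$
By monotonicity in $r$, one fixed sign therefore has $\mathbf S(\mathcal B_r^\pm)=\infty$ for all $r$.

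We choose walks inductively. Take $r_n\le8^{-n}$ smaller than the distance from $t_*$ to $J_1\cup\dots\cup J_{n-1}$. Take a walk in $\mathcal B^\pm_{r_n}$ with $ER>2n+8c$, and replace its times $T_k$ by $T_k+(k+1)\delta$. For small $\delta>0$, the new walk is strict and stays in $\mathcal B_{r_n}^\pm$. By right-continuity, it still has $ER>2n+8c$.

Its finitely many times lie in $J_n^\circ$ for some compact interval $J_n\subset(t_*-r_n,t_*+r_n)\cap(0,\infty)$ with $t_*\notin J_n$. The intervals $J_n$ are disjoint. Lemma 8 gives a strict walk in $J_n^\circ\times B(x_*,8^{-n})$ with $P(\Sigma_n>n)\ge1/16$.

Embed these walks by Lemma 9, and let $Y_t=f(t,X_t)$. On $G_n$, the sum (3) with $\tau_k=T^n_k$ and $H_k=\operatorname{sgn}D_k^n$ equals $\Sigma_n$. It therefore exceeds $n$ with probability at least $1/64$. All the times are at most $t_*+1$, so $Y$ is not a semimartingale. This contradicts (b).

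Lemmas 6 and 7 now give (c). For time-independent $F$, setting $t=0$ in (c) gives the last statement of the theorem. $\square$

### 4.5 Two consequences

*Lowther's real-variable question also has a negative answer.* Let $f$ be the function constructed in Section 3. Suppose that on every rectangle $[0,1]\times[-R,R]$ we had $f=g-h$ with $g,h$ convex-increasing. Then $(g+h)(t\wedge1,x)+(t-1)^+$ would be a locally bounded control for $|x|<R$. Lemma 7 and Section 4.1 would contradict Theorem 1. So the decomposition fails on some rectangle, which can be rescaled to $[0,1]^2$.

*Neither Hölder exponent in Theorem 1 can be $1$.* If $f$ is convex in $x$ and locally Lipschitz in $t$, then $f+Ct$ is a local control for large $C$. If $f$ is continuous and decreasing in $t$, and $f_x$ is locally Lipschitz in $x$, then $Cx^2-f$ is a local control. In both cases, with the bounds uniform on compact sets, $f$ preserves semimartingales.

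## 5. Proof of Theorem 3

It suffices to treat $d=2$, since we can then ignore any further coordinates.

**Construction.** For $j\ge1$, choose $16^j$ points on the circle of radius $1/10$ about the centre of the unit square. No three are collinear. Hence there are $r_j\in(0,1/10]$ and $\theta_j\in(0,1/2]$ such that the closed discs of radius $r_j$ about these points are disjoint, and

> $(*)$ no $C^1$ arc satisfying $|\gamma'-v|\le\theta_j|v|$ for a fixed $v\ne0$ meets three of the discs.

Indeed, every chord of such an arc makes an angle at most $\arcsin\theta_j$ with $v$.

Divide the square $[2^{-j},2^{1-j}]^2$ into $N_j^2$ cells of side $\delta_j=2^{-j}/N_j$, with $N_j$ so large that $\delta_j\le\theta_j$. Put a scaled copy of the configuration in each cell. Discs in different cells are at distance at least $3\delta_j/5$. Let $Q_j$ be the set of all their centres, and define
$$s_j=2^{-j}\delta_j,\qquad F_j(x)=s_j\sum_{p\in Q_j}\big(r_j\delta_j-|x-p|\big)^+,\qquad F=\sum_jF_j .$$
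All the cones have disjoint supports. So $F_j$ is $s_j$-Lipschitz, and $F$ is Lipschitz. Also,
$$|Q_j|\,s_j^2=16^jN_j^2\,4^{-j}\delta_j^2=1.\tag4$$

**$F$ is not DC near $0$.** We use Alexandrov's subgradient-area argument. Suppose $F=g-h$ near $0$, with $g$ and $h$ convex. For large $j$ and $p\in Q_j$, we have $h=g+s_j|x-p|+\text{const}$ near $p$. So $\partial h(p)$ contains a disc of radius $s_j$.

Subdifferentials at distinct points have disjoint interiors. At points close to $0$, they all lie in one bounded set. But by (4), their total area is infinite, a contradiction.

**$F$ is DC along DC curves.** For a continuous function $\varphi$ on an open interval $J$, let $K_J(\varphi)\in[0,\infty]$ be the total variation of the distribution $\varphi''$. This quantity is lower semicontinuous under uniform convergence. A function is DC exactly when it is finite on all relatively compact subintervals.

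If $g$ is convex and $1$-Lipschitz and $\gamma$ is smooth, then $(g\circ\gamma)''\ge-|\gamma''|$. Therefore
$$K_J(g\circ\gamma)\le2\sup_J|\gamma'|+2\int_J|\gamma''| .\tag5$$
Each cone $(r-|x-p|)^+=\max(r,|x-p|)-|x-p|$ is a difference of two such functions.

First let $\gamma:[0,1]\to\mathbb R^2$ be smooth, with $0<|\gamma'|\le\lambda$ and $\int_0^1|\gamma''|\le\kappa$. Fix $j$. Put $t_0=0$ and $v_i=\gamma'(t_i)$. Let $t_{i+1}$ be the first time $t$ at which one of the following occurs:

- $\int_{t_i}^t|\gamma''|=\theta_j|v_i|$;
- the arc length since $t_i$ equals $\delta_j/2$;
- $t=1$.

This gives a finite partition, because $|\gamma'|$ is bounded below. The intervals of the first kind satisfy $\sum|v_i|\le\kappa/\theta_j$. There are at most $2\lambda/\delta_j$ intervals of the second kind. Hence
$$\sum_i|v_i|\le\frac\kappa{\theta_j}+\frac{2\lambda^2}{\delta_j}+\lambda .$$

On each interval, the arc meets discs of $F_j$ from at most one cell. By $(*)$, it meets at most two of them. On that interval $\sup|\gamma'|\le\frac32|v_i|$ and $\int|\gamma''|\le\frac12|v_i|$, so (5) gives
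$$K_{(t_i,t_{i+1})}(F_j\circ\gamma)\le16s_j|v_i|.$$
The jump of $(F_j\circ\gamma)'$ at $t_i$ has size at most $2s_j|v_i|$. Since $\delta_j\le\theta_j\leq1$,
$$K_{(0,1)}(F_j\circ\gamma)\le18s_j\sum_i|v_i|\le18\cdot2^{-j}(\kappa+2\lambda^2+\lambda).$$
Summing over $j$ gives
$$K_{(0,1)}(F\circ\gamma)\le18(\kappa+2\lambda^2+\lambda).\tag6$$

Now let $\gamma$ be any DC curve. Restrict it to a compact subinterval, affinely identified with $[0,1]$. Its mollifications converge uniformly, with $\lambda$ and $\kappa$ bounded. The velocity of a smooth planar curve has a Lebesgue-null image, so subtracting $tz$ for a suitable arbitrarily small $z\in\mathbb R^2$ makes the velocity nonzero. By (6) and lower semicontinuity, $K_{(0,1)}(F\circ\gamma)<\infty$. Thus $F\circ\gamma$ is DC. $\square$

By Theorem 2, there is nevertheless a bounded continuous martingale $X$ for which $F(X)$ is not a semimartingale.
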